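# Diffeomorphism groups of h-cobordant manifolds can differ in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $d\ge5$ we construct h-cobordant closed manifolds such that one mapping class group is virtually solvable and the other contains $GL_{d-3}(\mathbb Z)$. We show that one h-cobordism class can carry infinitely many mapping class groups, and that the rational homotopy type of the identity component of the diffeomorphism group is not an h-cobordism invariant. For no $k\ge 0$ is $\pi_k\mathrm{Diff}$ an h-cobordism invariant.

## 1. Introduction

Manifolds are smooth and connected. Write $\Gamma(M)=\pi_0\mathrm{Diff}(M)$, and $\widetilde\Gamma(M)$ for its quotient by pseudoisotopy.

### Previous results

Muñoz-Echániz [ME, Theorem A] proved that $\Gamma$ and $\widetilde\Gamma$ are not h-cobordism invariants. In each dimension $12k-1$ he found a lens space with fundamental group $C_7$, and a manifold h-cobordant to it, whose mapping class groups are finite and have orders of different 3-adic valuation. To my knowledge this is the best previous result on the question.

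He also observed that the higher homotopy groups of the *block* diffeomorphism group are h-cobordism invariants [ME, Remark 1.2]. Dwyer and Szczarba [DS] proved that the rational homotopy type of the identity component $\mathrm{Diff}_0(M)$ is a homeomorphism invariant in dimensions other than 4. For related work on simple homotopy types within an h-cobordism class, see [NNP, Ni].

### New results

**Theorem A.** For every $d\ge5$, the manifold $M=T^{d-3}\times S^3/C_4$ is h-cobordant to a closed manifold $M'$ for which $\Gamma(M')$ and $\widetilde\Gamma(M')$ are virtually solvable. In contrast, $\Gamma(M)$ and $\widetilde\Gamma(M)$ contain $GL_{d-3}(\mathbb Z)$, and hence a nonabelian free group.

So the mapping class groups need not be commensurable, even up to finite kernels.

**Theorem B.** For every $d\ge11$ there are mutually h-cobordant closed $d$-manifolds $M,M_1,M_2,\dots$ such that:

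1. for all $n\geq 1$,
$$\dim_{\mathbb Q}\pi_1\mathrm{Diff}(M_n)\otimes\mathbb Q+(d-9)\le\dim_{\mathbb Q}\pi_1\mathrm{Diff}(M)\otimes\mathbb Q<\infty;$$
2. the groups $\Gamma(M_n)$ fall into infinitely many isomorphism classes.

**Theorem C.** Let $k\ge2$ and $d\ge3k+7$. There are a prime $p$ and h-cobordant closed $d$-manifolds $M,M'$ with finite cyclic fundamental group such that
$$\dim_{\mathbb F_p}\pi_k\mathrm{Diff}(M')\otimes\mathbb F_p<\dim_{\mathbb F_p}\pi_k\mathrm{Diff}(M)\otimes\mathbb F_p<\infty .$$
Given $K$, in every sufficiently large dimension a single pair has this property for all $2\le k\le K$.

**Theorem D.** Let $n\ge5$, let $p\ge5$ be prime, and put $c=\gcd(n,\frac{p-1}2)$. There is a lens space $L^{2n-1}$ with fundamental group $C_p$ such that, for each divisor $e$ of $c$, some $L'$ h-cobordant to $L$ satisfies
$$|\Gamma(L)|=e\,|\Gamma(L')|<\infty,\qquad|\widetilde\Gamma(L)|=e\,|\widetilde\Gamma(L')|.$$

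The case $p=7$, $n=6k$, $e=3$ recovers [ME, Theorem A], now with the exact ratio for $\Gamma$. Taking $p\equiv1 \pmod{2n}$ gives ratio $n$ in every odd dimension $2n-1\ge9$.

The even-dimensional examples in Theorems B and C are nonorientable. All the others are orientable.

## 2. Torsion and mapping class groups

Let $(W;M,M')$ be an h-cobordism of closed $d$-manifolds, $d\ge5$. Identify all fundamental groups with $\pi=\pi_1W$. Let $x,x'\in\mathrm{Wh}(\pi)$ be the torsions of the inclusions of $M$ and $M'$, and let $h:M'\to M$ be the induced homotopy equivalence. By duality [Mi, §10],
$$x'=(-1)^d\bar x,\qquad\tau(h)=x'-x,\tag{1}$$
where the involution is induced by $g\mapsto w_1(g)g^{-1}$. By the s-cobordism theorem every $x$ occurs, and a diffeomorphism of $M$ extends over $W$ exactly when it fixes $x$.

As in [ME], the action of diffeomorphisms on $\mathrm{Wh}(\pi)$ will distinguish the two ends.

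**Lemma 2.1.** If every self-homotopy equivalence of $M$ is simple, then every diffeomorphism of $M'$ fixes $x'-x$.

*Proof.* Given $\phi\in\mathrm{Diff}(M')$, choose $g$ with $gh\simeq h\phi$. Since $g$ and $\phi$ are simple, the composition formula gives $g_*\tau(h)=\tau(h)$. ∎

Write $C(X)$ for the concordance space, $\mathrm{hAut}(X)$ for the space of self-homotopy equivalences, and $\mathrm{hAut}_1(X)$ for its identity component. For $j\ge1$, surgery theory [Wall, WW] gives an exact sequence of groups
$$L^s_{d+j+1}(\mathbb Z\pi,w_1)\to\pi_j\big(\mathrm{hAut}(X)/\widetilde{\mathrm{Diff}}(X)\big)\to\pi_j\mathrm{Map}(X,G/O)\to L^s_{d+j}(\mathbb Z\pi,w_1).\tag{2}$$

**Lemma 2.2.** Let $X$ be closed of dimension $d\ge5$, with $\pi=\pi_1X=\mathbb Z^r\times F$ and $F$ finite abelian. Suppose that each $\pi_iX$, $i\ge2$, is finitely generated of rank at most one. Then the kernel of $\Gamma(X)\to GL_r(\mathbb Z)$ has a subnormal series whose factors, from the bottom, are:

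- a quotient of $\pi_0C(X)$;
- a quotient of $L^s_{d+2}(\mathbb Z\pi,w_1)$;
- a finitely generated abelian group;
- a virtually polycyclic group.

Moreover $\pi_0C(X)$ is abelian, so this kernel is virtually solvable.

*Proof.* The kernel of $\Gamma(X)\to\widetilde\Gamma(X)$ is a quotient of $\pi_0C(X)$. The kernel of $\widetilde\Gamma(X)\to\pi_0\mathrm{hAut}(X)$ is a quotient of $\pi_1(\mathrm{hAut}(X)/\widetilde{\mathrm{Diff}}(X))$. With (2), this gives the first three factors.

For the last, let $X_i$ be the Postnikov stages of $X$, and let $\mathcal E$ denote the group of pointed homotopy classes of self-equivalences. Then $\mathcal E(X)$ injects into $\mathcal E(X_d)$ and surjects onto $\pi_0\mathrm{hAut}(X)$. For $i\geq2$, the kernel of
$$\mathcal E(X_i)\to\mathcal E(X_{i-1})\times\mathrm{Aut}(\pi_iX)$$
is a quotient of the twisted cohomology group $H^i(X_{i-1};\pi_iX)$. That group is finitely generated, since it injects into $H^i(X;\pi_iX)$. The groups $\mathrm{Aut}(\pi_iX)$ are finite, and $\mathrm{Aut}(\pi)\to GL_r(\mathbb Z)$ has finite kernel. Hence the kernel of $\pi_0\mathrm{hAut}(X)\to GL_r(\mathbb Z)$ is virtually polycyclic, and so are its subgroups.

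Finally, fix a handle decomposition of $X$. By Hudson's theorem that concordance implies isotopy in codimension at least three [Hu, Theorem 2.1 and Addendum 2.1.2], every concordance is isotopic to one which is the identity on the handles of index at most $d-3$. It is then supported in $N\times I$, where $N$ is a regular neighbourhood of a 2-complex. As $2+2<d$, an ambient isotopy moves $N$ off itself. So any two classes in $\pi_0C(X)$ have representatives with disjoint supports, and they commute. ∎

## 3. Proof of Theorem A

Put $n=d-3\ge2$, $L=S^3/C_4$, $M=T^n\times L$ and $\pi=\mathbb Z^n\times C_4$. Linear maps of $T^n$ embed $GL_n(\mathbb Z)$ in $\Gamma(M)$ and in $\widetilde\Gamma(M)$.

**Step 1: every self-equivalence $g$ of $M$ is simple.** (Compare [NNP] for $S^1\times L$.) After composing with a linear diffeomorphism, we may assume that $g$ induces the identity on $\pi/C_4$. As $T^n$ is aspherical, $g$ is then homotopic to a fibre homotopy equivalence $(b,l)\mapsto(b,g_b(l))$. The sum formula, applied over the cells of $T^n$, shows that $\tau(g)$ lies in the image of $\mathrm{Wh}(C_4)$. This group is zero [Ol].

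**Step 2: the h-cobordism.** We use two facts.

- $NK_1(\mathbb ZC_4)\ne0$ [We2].
- The group $\mathrm{Wh}(\langle z\rangle\times C_4)$, with $z$ of infinite order, contains the direct sum of two copies of $NK_1(\mathbb ZC_4)$. They consist of the classes $[1-z\nu]$ and $[1-z^{-1}\nu]$ respectively, where $\nu$ ranges over nilpotent matrices over $\mathbb ZC_4$ [Ba, Chapter XII].

Choose $\xi=[1-z\nu]\ne0$. Then $\bar\xi=[1-z^{-1}\bar\nu^{T}]$ lies in the other copy, so $\eta=(-1)^d\bar\xi-\xi$ is nonzero.

Let $z_1,\dots,z_n$ be a basis of $\mathbb Z^n$. Let $\xi_i,\eta_i\in\mathrm{Wh}(\pi)$ be the images of $\xi,\eta$ under $z\mapsto z_i$. Take the h-cobordism $(W;M,M')$ with torsion $x=\sum\xi_i$. By (1) and Lemma 2.1, every diffeomorphism of $M'$ fixes
$$y=\eta_1+\dots+\eta_n.$$

**Step 3: the stabiliser of $y$ has finite image in $GL_n(\mathbb Z)$.** We use the vanishing of Nil elements under large transfers, an idea found in [Fa]. Let $q>n$ be an odd prime with $\nu^q=0$ and $q\eta\ne0$. All large primes qualify. For a nonzero homomorphism $\lambda:\pi\to\mathbb F_q$, consider the transfer
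$$\mathrm{res}_\lambda:\mathrm{Wh}(\pi)\to\mathrm{Wh}(\ker\lambda).$$

If $\lambda(z_i)\ne0$, use the basis $1,z_i,\dots,z_i^{q-1}$ of $\mathbb Z\pi$ over $\mathbb Z[\ker\lambda]$. Block row operations give $\mathrm{res}_\lambda\xi_i=[1-z_i^q\nu^q]=0$. The same holds for $\bar\xi_i$, so $\mathrm{res}_\lambda\eta_i=0$.

If $\lambda(z_i)=0$, the matrices defining $\eta_i$ have entries in $\mathbb Z[\ker\lambda]$. Since $\pi$ is abelian, the image of $\mathrm{res}_\lambda\eta_i$ in $\mathrm{Wh}(\pi)$ is $q\eta_i$.

The projection $\pi\to\langle z_i\rangle\times C_4$ sends $\eta_i$ to $\eta$. It kills $\eta_j$ for $j\ne i$, because $\mathrm{Wh}(C_4)=0$. Therefore
$$\mathrm{res}_\lambda y\ne0\iff\lambda(z_i)=0\text{ for some }i.$$

So an automorphism of $\pi$ fixing $y$ preserves the union of the coordinate hyperplanes in $\mathrm{Hom}(\pi,\mathbb F_q)=\mathbb F_q^n$. An $\mathbb F_q$-vector space is not a union of $n<q$ proper subspaces, so the automorphism permutes these hyperplanes. Its image in $GL_n(\mathbb Z)$ is thus monomial modulo every large prime, and hence is a signed permutation matrix.

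It follows that $\Gamma(M')$ has finite image in $GL_n(\mathbb Z)$. By Lemma 2.2 it is virtually solvable, and so is its quotient $\widetilde\Gamma(M')$. ∎

## 4. Comparing the two ends in families

### 4.1 The space of h-cobordisms

For a closed manifold $M$, let
$$H(M)=\coprod_{[W]}B\mathrm{Diff}(W\text{ rel }M)$$
be the space of h-cobordisms on $M$. The group $\mathrm{Diff}(M)$ acts by changing the identification of the incoming end. Let $\mathrm{Diff}(W)$ be the group of diffeomorphisms preserving each end. The component of $W$ in the homotopy orbits of the action is $B\mathrm{Diff}(W)$. Applying this at both ends gives fibre sequences
$$\mathrm{Diff}(W)\to\mathrm{Diff}(M)\xrightarrow{o}H(M),\qquad\mathrm{Diff}(W)\to\mathrm{Diff}(M')\xrightarrow{o'}H(M').\tag{3}$$
Here $o,o'$ are the orbit maps at $W$, which serves as the base point.

Let $\mathbf{Wh}(X)$ be the cofibre of the unit map $\Sigma^\infty X_+\to\mathbf A(X)$ to Waldhausen's $A$-theory. Put $\mathcal H(X)=\Omega^{\infty+1}\mathbf{Wh}(X)$. These are homotopy functors, and $\pi_0\mathcal H(X)=\mathrm{Wh}(\pi_1X)$.

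The stable parametrised h-cobordism theorem [WJR, Theorems 0.1 and 0.3] gives a natural equivalence from the stable h-cobordism space to $\mathcal H$. The coherent functoriality of smooth h-cobordism and concordance spaces is treated in detail in [GIMM] and [Pi]. We use this theorem and Igusa's stability theorem [Ig] in the following form.

**(H1)** For closed $M$ there is a map $H(M)\to\mathcal H(M)$ which is Whitehead torsion on $\pi_0$. It commutes up to homotopy with the action maps of the topological group $\mathrm{Diff}(M)$.

**(H2)** This map is an isomorphism on $\pi_i$ for $i\le k+1$, at every base point, provided that
$$d\ge\max(2k+9,\,3k+7).\tag{$*_k$}$$

For $y\in\mathrm{Wh}(\pi_1X)$, choose a representing point of $\mathcal H(X)$ and define
$$\beta_y:\mathrm{hAut}_1(X)\to\mathcal H(X),\qquad g\mapsto g_*y-y.$$
For a pointed family $a:S\to\mathrm{hAut}_1(X)$, the class $\beta_y(a)\in[\Sigma S,\mathbf{Wh}(X)]$ is the reduced part of
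$$S_+\wedge S^1\xrightarrow{1\wedge y}S_+\wedge\mathbf{Wh}(X)\xrightarrow{a}\mathbf{Wh}(X).$$
It is therefore additive in $y$, and natural for maps of spaces that intertwine two families. By (H1), the maps $o$ and $o'$ stabilise to $\beta_x$ and $\beta_{x'}$ on identity components, after translating the base point to zero.

### 4.2 An obstruction to realising a family at both ends

The next lemma is a geometric form of the composition formula for parametrised Whitehead torsion (compare [St]).

**Lemma 4.1.** Let $h:M'\to M$ be a homotopy equivalence of closed manifolds, and use it to identify their Whitehead groups. Let $S$ be a finite connected pointed complex. Let $a:S\to\mathrm{Diff}(M)$ and $a':S\to\mathrm{Diff}(M')$ be pointed maps with $ha'\simeq ah$ as maps $S\times M'\to M$. Then $\beta_{\tau(h)}(a')=0$.

*Proof.* Embed $M$ and $M'$ in $\mathbb R^n$, with $n$ large compared with their dimension and with $\dim S$. Let $N,N'$ be closed tubular neighbourhoods.

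Over $S\times M$ we have two fibrewise injections $TM\to\mathbb R^n$, namely the inclusion and $Da_s$. They are homotopic, because the Stiefel manifold is highly connected. Lifting the homotopy extends $Da_s$ to a nullhomotopic map $S\times M\to GL_n(\mathbb R)$. After a deformation, this extension maps normal spaces isometrically to normal spaces. So $a$ is covered by a family of disc bundle diffeomorphisms $A:S\to\mathrm{Diff}(N)$ whose derivative $S\times N\to GL_n(\mathbb R)$ is nullhomotopic. Construct $A':S\to\mathrm{Diff}(N')$ in the same way.

Taking the 1-jet along the zero section gives a map
$$\mathrm{Emb}(N',\mathrm{int}\,N)\to\mathrm{Map}(M',N\times GL_n(\mathbb R)).$$
Its connectivity tends to infinity with $n$, by general position, uniqueness of tubular neighbourhoods, and the connectivity of Stiefel manifolds. Choose an embedding $e$ whose 1-jet is homotopic to $(h,1)$.

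The families $eA'$ and $Ae$ have 1-jets homotopic to $(ha',1)$ and $(ah,1)$. Hence they are homotopic as families of embeddings. By parametrised isotopy extension there is $B:S\to\mathrm{Diff}(N)$ with $B_se=eA'_s$ for all $s$.

Put $V=N\setminus e(\mathrm{int}\,N')$. By general position, $V$ and its two boundary components have the same fundamental group as $N$. By excision and duality, $V$ is an h-cobordism on $\partial N'$ with torsion $\tau(e)=\tau(h)$.

The family $B|_V$ extends $A'|_{\partial N'}$. By (3), the map $S\to H(\partial N')$, $s\mapsto A'_s\cdot V$, is nullhomotopic. Apply (H1) to $\partial N'$, and push forward along the projection $\partial N'\to M'$, which intertwines $A'$ and $a'$. This gives $\beta_{\tau(h)}(a')=0$. ∎

Write $\pi_j(-;\mathbb Q)=\pi_j\otimes\mathbb Q$. For $p$ an odd prime and $j\ge3$, write $\pi_j(-;\mathbb F_p)=[P^j,-]_*$, where $P^j=S^{j-1}\cup_pe^j$. There is a natural exact sequence
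$$0\to\pi_j(X)/p\to\pi_j(X;\mathbb F_p)\to\pi_{j-1}(X)[p]\to0.\tag{4}$$

**Proposition 4.2.** Suppose that $x'=-x$ and that $(*_k)$ holds. Let $\Lambda=\mathbb Q$ and $1\le j\le k+1$, or let $\Lambda=\mathbb F_p$ and $3\le j\le k+1$. If
$$\pi_j(\mathrm{Diff}(M);\Lambda)\to\pi_j(\mathrm{hAut}(M);\Lambda)\tag{5}$$
is onto, then $o'$ induces zero on $\pi_j(-;\Lambda)$.

*Proof.* Let $a'$ be a pointed family in $\mathrm{Diff}(M')$ indexed by $S^j$ or $P^j$. In the rational case, replace it by a suitable nonzero multiple. By hypothesis there is a family $a$ in $\mathrm{Diff}(M)$ with $ah\simeq ha'$. Since $\tau(h)=2x'$, Lemma 4.1 gives $2\beta_{x'}(a')=0$. Multiplication by 2 is invertible on $\pi_j(\mathcal H(M');\Lambda)$, and (H2) finishes the proof. ∎

### 4.3 Finiteness

**Lemma 4.3.** Let $X$ be a closed $d$-manifold with fundamental group $\pi$.

1. If $\pi$ is finite, then all $\pi_i\mathcal H(X)$ are finitely generated. So is $\pi_k\mathrm{Diff}(X)$, if $k\ge1$ and $(*_k)$ holds.
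2. Suppose that $\pi=\mathbb Z^r\times F$ with $F$ finite abelian, that $\pi_2X=0$, that all $\pi_iX$ are finitely generated, and that $d\ge11$. Then $\pi_1\mathcal H(X)$, $\pi_2\mathcal H(X)$, each $L^s_i(\mathbb Z\pi,w_1)$ and $\pi_1\mathrm{Diff}(X)$ become finitely generated modules after inverting $2|F|$.

*Proof.* For finite $\pi$, the groups $\pi_i\mathbf A(X)$ are finitely generated by [Be], and the $L$-groups are finitely generated by [Wall, §13A].

In case 2, the map $\mathbb S[\Omega X]\to\mathbb Z\pi$ is 3-connected after inverting 2. By Waldhausen's connectivity estimate [Wa], $\pi_i\mathbf A(X)[\frac12]\cong K_i(\mathbb Z\pi)[\frac12]$ for $1\le i\le3$.

For $R=\mathbb Z[F\times\mathbb Z^s]$, the ring $R[1/|F|]$ is regular. Hence $NK_i(R)[1/|F|]\cong NK_i(R[1/|F|])=0$ by [We1]. The fundamental theorem of $K$-theory now expresses $K_i(\mathbb Z\pi)[1/|F|]$ as a finite sum of groups $K_j(\mathbb ZF)[1/|F|]$. These are finitely generated modules [Ku, Ba].

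After inverting 2, Shaneson splitting similarly reduces the $L$-groups of $\pi$ to those of $F$. (We only use case 2 with $w_1$ trivial on $\mathbb Z^r$.)

It remains to treat $\pi_k\mathrm{Diff}(X)$, with $k=1$ in case 2. Hatcher's spectral sequence [Ha, §2] gives $\pi_{k+1}(\widetilde{\mathrm{Diff}}(X)/\mathrm{Diff}(X))$ a finite filtration by subquotients of the groups $\pi_iC(X\times I^{k-i})$, $0\le i\le k$. By (H2) and stability these groups are $\pi_{i+1}\mathcal H(X)$.

The group $\pi_k\widetilde{\mathrm{Diff}}(X)$ is controlled by (2) and by $\pi_k\mathrm{hAut}(X)$, which is finitely generated by obstruction theory. The long exact sequence of $\mathrm{Diff}(X)\to\widetilde{\mathrm{Diff}}(X)$ completes the proof. ∎

## 5. The examples for Theorems B and C

### 5.1 Realising homotopy automorphisms

We use products of the manifolds $F$ listed below. For each we choose an odd integer $m$ and a pointed map $\sigma_F:S^m\to\mathrm{Isom}(F)$ whose evaluation at a point is nonzero in $\pi_mF\otimes\mathbb Q$.

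- For $F=S^m$ with $m$ odd, take the clutching function of $TS^{m+1}$. Its evaluation has degree $\pm2$.
- For the coset space $F=S^3/C_p$, take $m=3$ and left multiplication.
- For $F=S^5/C_5$ with the scalar action, take $m=5$ and a generator of $\pi_5U(3)$.
- For $F=\mathbb{RP}^{2e}$, take $m=4e-1$. A suitable class in $\pi_{4e-1}SO(2e+1)$ exists because $\pi_{4e-2}SO(2e)$ is finite.

**Lemma 5.1.**

1. If $M$ is a product of such manifolds, then (5) is onto for $\Lambda=\mathbb Q$ and all $j\ge1$.
2. Fix an integer $J$ and a product $Y$ of odd spheres of dimension at least 3 and even-dimensional real projective spaces. For all large primes $p$, the map (5) for $M=S^3/C_p\times Y$ is onto for $\Lambda=\mathbb F_p$ and $3\le j\le J$.

*Proof.* For $i\ge1$, obstruction theory filters $\pi_i\mathrm{hAut}_1(F)$ by subquotients of the twisted cohomology groups $H^q(F;\pi_{q+i}F)$. The term $q=0$ is given by evaluation; for $i=1$ it is the centre of $\pi_1F$.

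All these groups are finitely generated, and the only infinite one is $H^0(F;\pi_mF)$. For $\mathbb{RP}^{2e}$, note that $\pi_{2e}$ is the orientation system. Its rational cohomology lies in degree $2e$ and so contributes only to $i=0$. Thus
$$\sigma_F:S^m\to\mathrm{hAut}_1(F)$$
has finite kernel and cokernel on every homotopy group.

For fixed $F$ and $D$, it is therefore a $p$-local isomorphism on $\pi_i$ for $2\le i\le D$ and all large $p$. The same holds for the varying manifold $F=S^3/C_p$. Indeed $H^1(F;\mathbb Z)=0$, the group $\pi_lS^3$ has no $p$-torsion for $l<2p$, and $\sigma_F$ evaluates to a generator of $\pi_3F$.

Write $M=\prod F_i$, and let $Y_i$ be the product of the factors other than $F_i$. Then
$$\mathrm{hAut}_1(M)=\prod_i\mathrm{Map}_0(Y_i,\mathrm{hAut}_1(F_i)),$$
where $\mathrm{Map}_0$ denotes the component of the constant map. A pointed map $\gamma:S\wedge(Y_i)_+\to S^m$ gives, after smoothing, the family of diffeomorphisms
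$$a_s(l,z)=\big(l,\ \sigma_{F_i}(\gamma(s,l))\,z\big),\qquad l\in Y_i,\ z\in F_i.\tag{6}$$
So it suffices to show that $\mathrm{Map}_0(Y_i,S^m)\to\mathrm{Map}_0(Y_i,\mathrm{hAut}_1(F_i))$ is onto on $\pi_j(-;\Lambda)$.

Rationally this holds because $\sigma_{F_i}$ is a rational equivalence of simple spaces.

For $\Lambda=\mathbb F_p$, take $D=J+\dim M+1$. A map from the simply connected complex $P^j\wedge(Y_i)_+$ lifts to the universal cover of $\mathrm{hAut}_1(F_i)$. The obstructions to lifting further to $S^m$ have coefficients in finite groups of order prime to $p$. They vanish, since the reduced homology of this complex is $p$-torsion. ∎

### 5.2 A torsion element in either parity

Let $p\ge5$ be a prime with $p\equiv\pm3\pmod8$, and write $C_p=\langle t\rangle$. Put
$$u=t+t^{-1}-1\in\mathbb ZC_p.$$
Then $\bar u=u$. The element $u$ is a unit, because $tu$ is the sixth cyclotomic polynomial and $\zeta_6^p-1$ is a unit of $\mathbb Z[\zeta_6]$.

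Let $L$ be a lens space with fundamental group $C_p$. Consider a $d$-manifold
$$M=L\times(\text{a product of odd spheres, possibly circles})\times E,$$
where $E$ is a point if $d$ is odd, and $E$ is $\mathbb{RP}^2$ or $\mathbb{RP}^4$ if $d$ is even.

**Lemma 5.2.** There is $x\in\mathrm{Wh}(\pi_1M)$ with $(-1)^d\bar x=-x$ whose image under the projection killing $\pi_1E$ is $N[u]$, for some integer $N$ prime to $p$.

*Proof.* If $d$ is odd, take $x=[u]$.

If $d$ is even, write $\pi_1E=\langle s\rangle$, so that $\bar s=-s$. Put $N=2^{(p-1)/2}-1$. Since 2 is not a square modulo $p$, we have $N+1\equiv-1\pmod p$. In particular $p\nmid N$. By Frobenius, $u^{N+1}\equiv u(t^{-1})=u\pmod2$, so $u^N\equiv1\pmod2$. Hence
$$v=\frac{u^N+u^{-N}}2+\frac{u^N-u^{-N}}2\,s$$
lies in $\mathbb Z[C_p\times C_2]$. It satisfies $v\bar v=1$, and it maps to $u^N$ under $s\mapsto1$. Take $x=[v]$. ∎

## 6. Proof of Theorem B

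Let $L=S^5/C_5$ and $M=T^r\times L\times E$. If $d$ is odd, take $E$ to be a point and $r=d-5$. If $d$ is even, take $E=\mathbb{RP}^4$ and $r=d-9$. Choose $x$ by Lemma 5.2, and let $(W_n;M,M_n)$ have torsion $nx$.

Let $a_1,\dots,a_r\in\pi_1\mathrm{Diff}(M)$ be the rotations of the circle factors.

**Claim.** The classes $\beta_x(a_i)$ are linearly independent in $\pi_1\mathcal H(M)\otimes\mathbb Q$.

*Proof.* Project $M$ to $S^1\times L$, using the $i$-th circle. By naturality, $\beta_x(a_l)$ maps to zero for $l\ne i$. The class $\beta_x(a_i)$ maps to $N$ times the image of $[S^1]\wedge[u]$ under
$$S^1_+\wedge\mathbf A(L)\to\mathbf A(S^1\times L)\to\mathbf{Wh}(S^1\times L),$$
where the first map is assembly.

After linearisation, the image under the first map is the product $\pm\{z,u\}\in K_2(\mathbb ZC_5[z^{\pm1}])$. By the fundamental theorem of $K$-theory, the product with $z$ is split injective on $K_1(\mathbb ZC_5)$ [Lo]. The class $[u]$ has infinite order, because $|u(e^{2\pi i/5})|\ne1$.

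The second map is rationally injective on $\pi_2$, since $H_2(S^1\times L;\mathbb Q)=0$. So the image of $\beta_x(a_i)$ has infinite order. ∎

**Part 1.** Let $r_j$ and $r'_j$ be the ranks of the maps induced on $\pi_j\otimes\mathbb Q$ by the orbit maps $o,o'$ of $W_n$. Condition $(*_1)$ holds, and all ranks below are finite by Lemma 4.3. The two sequences (3) give
$$\begin{aligned}\operatorname{rk}\pi_1\mathrm{Diff}(W_n)&=\operatorname{rk}\pi_2\mathcal H(M)+\operatorname{rk}\pi_1\mathrm{Diff}(M)-r_1-r_2\\&=\operatorname{rk}\pi_2\mathcal H(M)+\operatorname{rk}\pi_1\mathrm{Diff}(M_n)-r'_1-r'_2.\end{aligned}$$
Here we used $\mathcal H(M_n)\simeq\mathcal H(M)$.

By Lemma 5.1 and Proposition 4.2, $r'_1=r'_2=0$. Since $\beta_{nx}=n\beta_x$, the claim gives $r_1\ge r\ge d-9$. This proves part 1.

**Part 2.** Put $U=\pi_1\mathcal H(M)$ and $J=\beta_x(\pi_1\mathrm{Diff}(M))\subset U$. The group $J$ is finitely generated, since $\beta_x$ factors through $\pi_1\mathrm{hAut}(M)$. It has positive rank by the claim. By Lemma 4.3, $U$ has no $q$-torsion for all large primes $q$. Fix such a prime.

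By (3), the kernel of $\pi_0\mathrm{Diff}(W_q)\to\Gamma(M)$ is $U/qJ$. This contains $J/qJ\ne0$, so $\pi_0\mathrm{Diff}(W_q)$ has an element of order $q$.

The kernel of $\pi_0\mathrm{Diff}(W_q)\to\Gamma(M_q)$ is a quotient of $U$ by a torsion subgroup, because $r_1'=0$. It therefore has no $q$-torsion. So $\Gamma(M_q)$ contains an element of order $q$.

On the other hand, $\pi_0C(M_n)\cong U$ by (H2). Lemmas 2.2 and 4.3 then show that each single group $\Gamma(M_n)$ has elements of only finitely many prime orders. Hence infinitely many isomorphism classes occur. ∎

## 7. Proof of Theorem C

### 7.1 A counting formula

**Lemma 7.1.** Let $k\ge2$, and let $D\to G\to H$ be one of the sequences (3). Suppose that $\pi_kG$ and $\pi_{k+1}H$ are finitely generated. Let $I$ be the image of $\pi_kG\to\pi_kH$. Let $p^\rho$ be the order of the image of $\pi_{k+1}(G;\mathbb F_p)\to\pi_{k+1}(H;\mathbb F_p)$. Then, with dimensions over $\mathbb F_p$,
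$$\dim\pi_kD/p=\dim\pi_kG/p+\dim\pi_{k+1}H/p-\rho-\operatorname{rk}I.$$

*Proof.* Let $Z$ be the homotopy fibre of the map between the $k$-connected covers of $BD$ and $BG$. The natural map $Z\to H$ is an isomorphism on $\pi_i$ for $i>k$, and it identifies $\pi_kZ$ with $I$.

By (4), the group $\pi_{k+1}(Z;\mathbb F_p)$ injects into $\pi_{k+1}(H;\mathbb F_p)$ and has order $|\pi_{k+1}H/p|\cdot|I[p]|$. The mod $p$ homotopy sequence, together with right exactness of reduction mod $p$, gives an exact sequence
$$\pi_{k+1}(G;\mathbb F_p)\to\pi_{k+1}(Z;\mathbb F_p)\to\pi_kD/p\to\pi_kG/p\to I/p\to0.$$
The first map has image of order $p^\rho$. Count orders, and use $\dim I/p-\dim I[p]=\operatorname{rk}I$. ∎

### 7.2 The manifolds

Let $m$ be the odd number in $\{k+1,k+2\}$, and let $L=S^3/C_p$. Put
$$M=\begin{cases}L\times S^m\times S^{d-m-3},&d\text{ odd},\\L\times S^m\times S^3\times S^{d-m-8}\times\mathbb{RP}^2,&d\text{ even}.\end{cases}$$
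Since $d\ge3k+7$, all these spheres have odd dimension at least 3. (For $k=2$ and $d$ even, note that $m=3$ and $d\ge14$.) Condition $(*_k)$ also holds.

Choose a prime $p\equiv3\pmod8$, $p>3$, large enough for Lemma 5.1(2) with $J=k+1$. Let $(W;M,M')$ have the torsion $x$ of Lemma 5.2.

**Proposition 7.2.** The map $\beta_x$ is nonzero on $\pi_{k+1}(\mathrm{Diff}(M);\mathbb F_p)$.

*Proof.* We use the natural trace map $\mathbf A(X)\to\Sigma^\infty(\mathcal LX)_+$ to the free loop space [Wa, BHM]. Its composite with the unit is the inclusion of the constant loops. For $X=B\pi$ with $\pi$ abelian, it sends a unit $v\in\mathbb Z\pi$ to a class whose Hurewicz image is the Dennis trace
$$v^{-1}dv\in\Omega^1_{\mathbb Z\pi}=HH_1(\mathbb Z\pi)=H_1(\mathcal LB\pi).$$

For $1\ne g\in C_p$, let $\mathcal L_gM$ be the space of loops whose class projects to $g$. Collapsing the other components and then evaluating loops gives a map
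$$T_g:\mathbf{Wh}(M)\to\Sigma^\infty(\mathcal L_gM)_+\to H\mathbb F_p\wedge M_+ .$$
It is defined on $\mathbf{Wh}(M)$ because the constant loops are collapsed. By naturality it is equivariant for $\mathrm{hAut}_1(M)$.

*Step 1: some $T_g(x)$ is nonzero.* We have $H_1(M;\mathbb F_p)=H_1(BC_p;\mathbb F_p)$ and
$$\Omega^1_{\mathbb ZC_p}=\bigoplus_{g\in C_p}\mathbb F_p\cdot g\,\frac{dt}t,$$
where the summands correspond to the components of $\mathcal LBC_p$. By naturality along $M\to BC_p$, the class $T_g(x)$ is $N$ times the $g$-component of $u^{-1}du$.

If these components vanished for all $g\ne1$, there would be $b\in\mathbb F_p$ with
$$t-t^{-1}=b\,(t+t^{-1}-1)\quad\text{in }\mathbb F_pC_p.$$
The constant coefficient forces $b=0$, which is absurd. So we may fix $g$ with $c=T_g(x)\ne0$. We regard $c$ as a class in $H_1(L;\mathbb F_p)$.

*Step 2: a family that moves $c$.* Put $j=k+1$, and let $w$ generate $H_j(P^j;\mathbb F_p)$. Let $a:P^j\to\mathrm{Diff}(M)$ be a pointed family, with adjoint $\hat a:P^j\times M\to M$. By equivariance, the map
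$$T_g\beta_x(a):\Sigma P^j\to H\mathbb F_p\wedge M_+$$
sends the suspension of $w$ to $\pm\hat a_*(w\times c)\in H_{j+1}(M;\mathbb F_p)$. It suffices to make this class nonzero. We use a family (6) acting on the factor $S^m$, with $\gamma$ depending only on $P^j$ and $L$.

If $m=j$, let $\gamma$ be the pinch map $P^j\to S^m$, independent of $L$. Then
$$\hat a_*(w\times c)=\pm2\,c\times\gamma_*w\ne0.$$

If $m=j+1$, choose generators $\alpha\in H^{j-1}(P^j;\mathbb F_p)$ and $\epsilon\in H^1(L;\mathbb F_p)$. Let $\theta\in H^m(P^j\wedge L;\mathbb Z)$ be the integral Bockstein of $\alpha\times\epsilon$. By the Leibniz rule, the reduction of $\theta$ evaluates nontrivially on $w\times c$.

The complex $P^j\wedge L$ has dimension $m+2$. So the only obstruction to representing $\theta$ by a map $\gamma:P^j\wedge L\to S^m$ lies in $H^{m+2}(P^j\wedge L;\mathbb Z/2)$, which is zero. For this $\gamma$, the projection of $\hat a_*(w\times c)$ to $H_m(S^m;\mathbb F_p)$ is $\pm2\gamma_*(w\times c)\ne0$. ∎

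### 7.3 Conclusion

By Lemma 4.3 and (H2), Lemma 7.1 applies to both sequences (3). They have the same group $D=\mathrm{Diff}(W)$ and isomorphic groups $\pi_{k+1}H$.

At the end $M'$, both correction terms vanish, by Lemma 5.1 and Proposition 4.2. At the end $M$ we have $\rho\ge1$, by Proposition 7.2. Subtracting the two formulas gives
$$\dim\pi_k\mathrm{Diff}(M)/p-\dim\pi_k\mathrm{Diff}(M')/p=\rho+\operatorname{rk}I\ge1.$$

For the last assertion of the theorem, include a factor $S^m$ for every odd $m$ with $3\le m\le K+2$, and a factor $\mathbb{RP}^2$ if $d$ is even. Every sufficiently large $d$ is then reached by adding one or two further odd spheres. Choose $p$ using $J=K+1$. The argument above then applies to each $2\le k\le K$. ∎

## 8. Proof of Theorem D

Let $A=\{a\in\mathbb F_p^\times:a^{2n}=1\}$, a cyclic group of order $2c$. Let $L$ be the lens space whose weights are representatives of $A/\{\pm1\}$, each repeated $n/c$ times. Its dimension $d=2n-1$ satisfies $(*_0)$. For $p=7$ and $n=6k$ it is isometric to the lens space of [ME].

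**Self-equivalences.** Multiplication by $a\in A$ preserves the real representation defining $L$ up to isomorphism. So $a$ is induced by an isometry.

Conversely, a self-map of $L$ inducing $a$ on $\pi_1$ has degree congruent to $a^n$ modulo $p$, and it is determined up to homotopy by $a$ and its degree [Co, §29]. Hence $\pi_0\mathrm{hAut}(L)=A$. Every self-equivalence is homotopic to an isometry, and in particular is simple.

**Finiteness.** The group $U=\pi_1\mathcal H(L)\cong\pi_0C(L)$ is finitely generated by Lemma 4.3. It is rationally trivial, because $K_2(\mathbb ZC_p)$ is finite [ME, Proposition A.1]. So $U$ is finite.

In (2) with $j=1$, the odd-dimensional group $L^s_{d+2}(\mathbb ZC_p)$ is finite. Also
$$\pi_1\mathrm{Map}(L,G/O)\otimes\mathbb Q=\pi_{d+1}(G/O)\otimes\mathbb Q,$$
and the surgery obstruction detects this group by the signature. So $\widetilde\Gamma(L)$ is finite, and hence so is $\Gamma(L)$.

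**The h-cobordism.** The group $\mathrm{Wh}(C_p)$ is free abelian with trivial involution [Ol]. By Dirichlet's unit theorem, its rationalisation is the representation $\mathbb Q[\mathbb F_p^\times/\pm1]$ modulo constants.

Let $B\subset A$ be the subgroup of index $e$. It contains $-1$. A multiple of the indicator function of $B/\{\pm1\}$ gives $x\in\mathrm{Wh}(C_p)$ whose stabiliser in $A$ is exactly $B$. Replace $x$ by $|U|\,x$, and let $(W;L,L')$ have torsion $x$. Then $x'=-x$. By additivity of $\beta$, both $o$ and $o'$ vanish on $\pi_1$.

By Lemma 2.1, every diffeomorphism of $L'$ fixes $2x'$, and hence fixes $x'$. So (3) gives exact sequences
$$1\to U\to\pi_0\mathrm{Diff}(W)\to\Gamma(L)_x\to1,\qquad1\to U\to\pi_0\mathrm{Diff}(W)\to\Gamma(L')\to1.$$
The stabiliser $\Gamma(L)_x$ has index $e$ in $\Gamma(L)$. Therefore $|\Gamma(L)|=e\,|\Gamma(L')|$.

For block diffeomorphisms, restriction from $W$ to either end is injective on $\pi_0$ [ME, Remark 1.2], with image the stabiliser of the torsion. Thus $\widetilde\Gamma(L')\cong\widetilde\Gamma(L)_x$, which has index $e$ in $\widetilde\Gamma(L)$. ∎
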